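# The character table of $S_n$ has $p(n)^{2-o(1)}$ nonzero entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the character table of the symmetric group $S_n$ has at least $p(n)^2\exp(-O(n^{4/9}(\log n)^{5/2}))$ nonzero entries. This determines the logarithm of their number asymptotically. Moreover, almost every row and almost every column contains $p(n)^{1-o(1)}$ entries whose size agrees, up to a factor $p(n)^{o(1)}$, with that suggested by the orthogonality relations. Both results follow from an entropy theorem, which says that a typical power sum is almost maximally spread out in the Schur basis.

## 1. Introduction

Let $\chi^\lambda(\mu)$ be the value of the irreducible character of $S_n$ labelled by $\lambda$ on the class of cycle type $\mu$. Let $z_\mu$ be the order of the corresponding centralizer. The character table has $p(n)^2$ entries, where $p(n)$ is the partition function and $\log p(n)\sim\pi\sqrt{2n/3}$.

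### Previous work

Olsson [Ol] conjectured, and Morotti [Mo1] proved, a classification of the *sign classes* of $S_n$. These are the columns whose entries all lie in $\{0,\pm1\}$. The corresponding question for the whole table asks how often its entries are small, and above all how often they vanish. Miller [Mi] asked for the proportion of zeros. The state of knowledge is as follows.

- If $\chi$ is a uniformly random irreducible character and $g$ is a uniformly random *element* of $S_n$, then $\chi(g)=0$ with probability tending to $1$ (Miller [Mi]).
- Almost all entries of the table are divisible by any fixed prime (Peluse and Soundararajan [PS1]).
- Miller and Scheinerman [MS] conjecture that the proportion of zero entries is asymptotic to $2/\log n$. Peluse and Soundararajan [PS2] proved that the classical vanishing criteria produce this proportion, which gives the conjectured lower bound for the number of zeros.
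- Much less is known about nonzero entries. Defant, Hariharan, Lau and Ono [DHLO] record that the best general upper bound for the number of zeros is the trivial one, $p(n)^2$. Morotti [Mo2] gives lower bounds for the number of nonzero entries in an arbitrary column. Such bounds cannot exceed $n-1$, because of the class $(n-1,1)$.

To my knowledge, it was not known whether the number of nonzero entries could be less than $p(n)^{2-\delta}$ for a fixed $\delta>0$. The difficulty is that a typical entry is a very long alternating sum in the Murnaghan–Nakayama rule, and one has to exclude cancellation.

### New results

**Theorem A.** *There is an absolute constant $C$ such that, for all $n\ge2$,*
$$\#\{(\lambda,\mu):\chi^\lambda(\mu)\neq0\}\ \ge\ p(n)^2\exp\big(-Cn^{4/9}(\log n)^{5/2}\big).$$
*In particular, the number of nonzero entries is $p(n)^{2-o(1)}$.*

We prove a stronger statement. Put
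$$P_\mu(\lambda)=\chi^\lambda(\mu)^2/z_\mu .$$
By the orthogonality relations, these numbers sum to $1$ along every row and every column. Let $H$ denote Shannon entropy, and define
$$\Delta(\mu)=\log p(|\mu|)-H(P_\mu)\ \ge 0,\qquad D_n=\frac1{p(n)}\sum_{\mu\vdash n}\Delta(\mu).$$
The trivial bound is $D_n\ll n^{1/2}$.

**Theorem B.** *For all $n\ge 2$ we have $D_n\ll n^{4/9}(\log n)^{5/2}$.*

To state further consequences, let $M(\lambda)=\{\lambda_r-r:r\ge1\}\subset\mathbb Z$ be the Maya diagram of $\lambda$, and put $d(\lambda,\kappa)=|M(\lambda)\triangle M(\kappa)|$. The natural scale of this distance on partitions of $n$ is $n^{1/2}$.

**Theorem C.** *Let $\eta=n^{4/9}(\log n)^3$ and let $n\to\infty$.*

1. *All but $o(p(n))$ rows, and all but $o(p(n))$ columns, contain at least $\frac12p(n)e^{-\eta}$ entries satisfying*
$$e^{-\eta}\le \frac{p(n)\,\chi^\lambda(\mu)^2}{z_\mu}\le e^{\eta}.$$
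2. *All but $o(p(n))$ columns contain $p(n)^{1-o(1)}$ entries of absolute value at least $n^{\sqrt n/50}$.*
3. *For all but $o(p(n)^2)$ pairs $(\lambda,\mu)$, there is $\kappa\vdash n$ with $\chi^\kappa(\mu)\ne0$ and $d(\lambda,\kappa)\ll n^{17/36}(\log n)^2$.*
4. *The numbers of positive and of negative entries are both $p(n)^{2-o(1)}$. So is the number of nonzero entries in the character table of $A_n$.*

These results do not prove the Miller–Scheinerman conjecture, and they do not show that a positive proportion of the entries is nonzero. They establish the predicted number of nonzero entries on the logarithmic scale, with a power saving in the error term.

### Method

The quantity $D_n$ is the mutual information of a random pair $(\lambda,\mu)$ with law $P_\mu(\lambda)/p(n)$. We discard the small parts of $\mu$ and add a little noise to $M(\lambda)$. Each operation loses only $o(\sqrt n)$ information.

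We then show that the large parts of $\mu$, together with the noisy sites to the left of a site $i$, say almost nothing about whether $i\in M(\lambda)$. Conditioning on the large parts commutes with the Murnaghan–Nakayama operators for short rim hooks, and this gives a commutator identity for the conditional bias of site $i$. Its error term is a long signed sum. The anticommutation relations of fermionic operators give enough cancellation in that sum, without any knowledge of individual character values.

Several ideas come from elsewhere.

- The comparison with product measures is Fristedt's conditioning device [Fr].
- The use of commutators is in the spirit of Bogoliubov's inequality in statistical mechanics.
- Bounding a cubic fermionic operator through its anticommutator with its adjoint goes back to Bell, and was developed in [CHN, Ch].
- The phenomenon that withholding a small subsystem can destroy almost all measurable correlation is known as locking [DHLST].

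## 2. Preliminaries

We may assume that $n$ is large. All implied constants are absolute. Set
$$N=\sqrt n,\qquad \varepsilon=N^{-1/9},\qquad K=\lfloor N^{7/9}\rfloor,\qquad L=\lceil3N\log n\rceil,\qquad \Omega=[-L,L]\cap\mathbb Z .$$
Call $m$ *near* $n$ if $|m-n|\le3N$. The Hardy–Ramanujan formula gives $p(m)\asymp m^{-1}\exp(2\pi\sqrt{m/6})$, so $p(m)\asymp p(n)$ for such $m$.

### 2.1 Random partitions

The *vacuum* is $M(\varnothing)=\{-1,-2,\dots\}$. A *configuration* is a subset of $\mathbb Z$ that differs from the vacuum at finitely many sites. Its elements are called *beads*. Frobenius coordinates give
$$|\lambda|=\sum_{j\in M(\lambda)\triangle M(\varnothing)}|j+\tfrac12|.$$

Let $\tau=\pi/(\sqrt6N)$ and $q=e^{-\tau}$. We use two product measures.

- Under $\mathbf P_F$, each site $j$ independently differs from the vacuum with probability $q^{|j+1/2|}/(1+q^{|j+1/2|})$. The configuration $M(\lambda)$ has probability $q^{|\lambda|}/Z_F$.
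- Under $\mathbf P_B$, a partition $\lambda$ has probability $q^{|\lambda|}/Z_B$. The multiplicities of the part sizes are independent, and $k$ is a part with probability $q^k$.

The normalizing constants satisfy
$$\log Z_F\le2\int_0^\infty\log(1+e^{-\tau x})\,dx=\frac{\pi N}{\sqrt6},\qquad 
\log Z_B\le-\int_0^\infty\log(1-e^{-\tau x})\,dx=\frac{\pi N}{\sqrt6},$$
by convexity and monotonicity respectively. For $m$ near $n$ we have $p(m)q^m\gg n^{-1}e^{\pi N/\sqrt6}$. Hence
$$\mathbf P_F(M(\lambda)),\ \mathbf P_B(\lambda)\ \gg\ \frac1{n\,p(m)}\qquad(\lambda\vdash m,\ m\text{ near }n).\tag{1}$$

**Lemma 1.** *Let $m$ be near $n$, let $\lambda$ be a uniformly random partition of $m$, and put $X_j=\mathbf 1_{j\in M(\lambda)}$.*

1. *With probability $1-O(1/n)$, the set $M(\lambda)$ agrees with the vacuum outside $\Omega$.*
2. *There are numbers $f_i\in[0,1]$, independent of $m$, such that*
$$\mathbb E\Big|\frac1K\sum_{k=1}^KX_{i+k}-f_i\Big|\ll\sqrt{\frac{\log n}K}\qquad(i\in\mathbb Z).$$
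3. *With probability $1-O(e^{-cN})$, for an absolute $c>0$, the partition $\lambda$ has at least $N/10$ distinct part sizes in $[N/2,N]$.*

*Proof.* By (1), the probability of any event is at most $O(n)$ times its probability under either product measure.

Under $\mathbf P_F$, the expected number of sites outside $\Omega$ that differ from the vacuum is $O(Nq^L)=O(n^{-2})$. This proves part 1.

Let $f_i$ be the $\mathbf P_F$-mean of the average in part 2. By Hoeffding's inequality, a deviation larger than $\sqrt{(\log n)/K}$ has $\mathbf P_F$-probability at most $2n^{-2}$. This proves part 2.

For part 3, use $q^k\ge e^{-\pi/\sqrt6}>1/4$ for $k\le N$, and apply Hoeffding's inequality under $\mathbf P_B$. ∎

### 2.2 The Murnaghan–Nakayama rule in operator form

We use the standard boson–fermion correspondence; see [Ma, Chapter I] and [Ok, Appendix A]. Take a Hilbert space with orthonormal basis $e_M$ indexed by configurations. Define
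$$a_j^*e_M=(-1)^{\#\{s\in M:\,s>j\}}e_{M\cup\{j\}}\quad(j\notin M),\qquad a_j^*e_M=0\quad(j\in M),$$
and let $a_j$ be the adjoint. Writing $\{A,B\}=AB+BA$, we have
$$\{a_j,a_l\}=\{a_j^*,a_l^*\}=0,\qquad\{a_j,a_l^*\}=\delta_{jl}.$$
These relations imply
$$\Big\|\sum_j\beta_ja_j\Big\|\le\|\beta\|_2,\qquad \Big\|\sum_j\beta_ja_j^*\Big\|\le\|\beta\|_2.\tag{2}$$
We identify a function of $M$ with the corresponding diagonal operator. For example, $x_j=a_j^*a_j$ is the function $\mathbf 1_{j\in M}$.

Identify the Schur function $s_\lambda$ with $e_{M(\lambda)}$, and let $\Lambda_m$ be the span of the $s_\lambda$ with $\lambda\vdash m$. The normalized power sums
$$v_\mu=z_\mu^{-1/2}p_\mu=z_\mu^{-1/2}\sum_\lambda\chi^\lambda(\mu)s_\lambda\qquad(\mu\vdash m)$$
form a second orthonormal basis of $\Lambda_m$, and $P_\mu(\lambda)=\langle s_\lambda,v_\mu\rangle^2$.

For $k\ge1$ put
$$\alpha_k=\sum_{l\in\mathbb Z}a_l^*a_{l+k}.$$
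Only finitely many terms act nontrivially on any given basis vector. The Murnaghan–Nakayama rule says that $\alpha_k^*:\Lambda_m\to\Lambda_{m+k}$ is multiplication by $p_k$. Thus, if $m_k(\mu)$ is the multiplicity of $k$ in $\mu$,
$$\alpha_k^*v_\mu=\sqrt{k(m_k(\mu)+1)}\;v_{\mu\cup k},\qquad 
\alpha_kv_{\mu\cup k}=\sqrt{k(m_k(\mu)+1)}\;v_\mu.\tag{3}$$
Also $\alpha_kv_\mu=0$ if $k$ is not a part of $\mu$.

We need the following count:
$$\text{a partition of $m$ has at most $\sqrt{2m}$ removable and $k+\sqrt{2m}$ addable rim hooks of length $k$.}\tag{4}$$
Indeed, the cells of hook length $k$ lie in distinct rows and distinct columns, and $r$ such cells force $m\ge r(r+1)/2$. In each residue class modulo $k$, the number of possible bead moves $l\to l+k$ exceeds the number of possible moves $l+k\to l$ by exactly one.

## 3. Three inequalities

Let $J$ be a finite set. For a function $h$ on $\{0,1\}^J$, let $Th(x)$ be the expected value of $h$ after each coordinate of $x$ is flipped independently with probability $\varepsilon$. Put $\nabla_jh(x)=h(x^{(j)})-h(x)$, where $x^{(j)}$ is $x$ with coordinate $j$ flipped. The operators $T$ and $\nabla_j$ commute.

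**Lemma 2.** *If $|h|\le1$, then $\sum_{j\in J}|\nabla_jTh(x)|^2\le\varepsilon^{-1}$ for every $x$.*

*Proof.* Let $\zeta\in\{0,1\}^J$ be the random vector of flips. Put $\ell_j=(1-\varepsilon)/\varepsilon$ if $\zeta_j=1$, and $\ell_j=\varepsilon/(1-\varepsilon)$ otherwise. Then
$$\nabla_jTh(x)=\mathbb E\big[h(x\oplus\zeta)(\ell_j-1)\big].$$
The variables $\ell_j-1$ are independent, with mean zero and variance $(1-2\varepsilon)^2/(\varepsilon(1-\varepsilon))\le\varepsilon^{-1}$. Apply Bessel's inequality. ∎

For a bounded operator $Q$ write
$$\Phi(Q)=QQ^*+Q^*Q.$$
Inequalities between self-adjoint operators refer to the positive semidefinite order.

**Lemma 3.** *Let each of the families $(\xi^1_s)$, $(\xi^2_s)$, $(\xi^3_s)$ be either $(a_s)$ or $(a_s^*)$. Let*
$$Q=\sum_{r,s,t}q_{rst}\,\xi^1_r\xi^2_s\xi^3_t$$
*be a finite sum in which $q_{rst}=0$ unless $r,s,t$ are distinct. Put*
$$Q^1_r=\sum_{s,t}q_{rst}\xi^2_s\xi^3_t,\qquad Q^2_s=\sum_{r,t}q_{rst}\xi^1_r\xi^3_t,\qquad Q^3_t=\sum_{r,s}q_{rst}\xi^1_r\xi^2_s.$$
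*Then*
$$\Phi(Q)\le\frac32\sum_s\big(\Phi(Q^1_s)+\Phi(Q^2_s)+\Phi(Q^3_s)\big).$$

*Proof.* List the operators $a_s+a_s^*$ and $\sqrt{-1}\,(a_s-a_s^*)$, over the sites that occur, as $\gamma_1,\gamma_2,\dots$. They are self-adjoint, have square $1$, and anticommute in pairs.

For a triple $A=\{u_1<u_2<u_3\}$, let $\gamma_A=\sqrt{-1}\,\gamma_{u_1}\gamma_{u_2}\gamma_{u_3}$. This operator is self-adjoint with square $1$. If $|A\cap B|$ is even, then $\gamma_A$ and $\gamma_B$ anticommute. Define $\partial_uX=\frac12\{\gamma_u,X\}$. Then $\partial_u\gamma_A=\gamma_u\gamma_A=\gamma_A\gamma_u$ if $u\in A$, and $\partial_u\gamma_A=0$ otherwise.

Let $X=\sum_At_A\gamma_A$ with real coefficients. Then
$$\sum_u(\partial_uX)^2=\sum_{A,B}|A\cap B|\,t_At_B\gamma_A\gamma_B .$$
The terms with $|A\cap B|$ even cancel in pairs, both in this sum and in the expansion of $X^2$. The terms with $|A\cap B|=1$ are the same in both. Therefore
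$$\sum_u(\partial_uX)^2=X^2+2\sum_At_A^2\ \ge X^2.$$

Since $r,s,t$ are distinct in each monomial of $Q$, we can write $Q=X+\sqrt{-1}\,X'$ with $X$ and $X'$ of this form. Hence
$$\Phi(Q)=2(X^2+X'^2)\le\sum_u\Phi(\partial_uQ)=\frac12\sum_s\Big(\Phi(\{a_s,Q\})+\Phi(\{a_s^*,Q\})\Big),$$
where the last step is the parallelogram identity.

Each of $\{a_s,Q\}$ and $\{a_s^*,Q\}$ is a sum of some of $Q^1_s,-Q^2_s,Q^3_s$, and each of these three operators occurs in exactly one of the two sums. The lemma now follows from $\Phi(R_1+R_2+R_3)\le3\sum_e\Phi(R_e)$. ∎

**Lemma 4.** *Let each of the families $(\xi_j)$ and $(\xi'_t)$ consist of operators $a_s$ at distinct sites, or of operators $a_s^*$ at distinct sites. For finitely supported sequences $\beta,\beta'$, put $U_s=\sum_{j+t=s}\beta_j\beta'_t\,\xi_j\xi'_t$. Then*
$$\sum_s\Phi(U_s)\le2\|\beta\|_2^2\|\beta'\|_2^2 .$$

*Proof.* By (2), the operator
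$$U(\theta)=\sum_sU_se^{\sqrt{-1}s\theta}=\Big(\sum_j\beta_je^{\sqrt{-1}j\theta}\xi_j\Big)\Big(\sum_t\beta'_te^{\sqrt{-1}t\theta}\xi'_t\Big)$$
has norm at most $\|\beta\|_2\|\beta'\|_2$. The average of $\Phi(U(\theta))$ over $\theta\in[0,2\pi]$ is $\sum_s\Phi(U_s)$. ∎

## 4. The main estimate

The operators $\alpha_k$ change the degree, so we first average over a short range of degrees. Put
$$w(m)=\max\{0,\,2-|m-n|/N\},\qquad Z=\sum_mw(m)p(m)\asymp Np(n).$$
Let $(\lambda,\mu)$ be a random pair of partitions of equal size, with law $w(|\mu|)P_\mu(\lambda)/Z$. Given their common size, each of $\lambda$ and $\mu$ is uniformly distributed. Define the following random variables.

- The partition $\nu$ consists of the parts of $\mu$ larger than $K$.
- For $j\in\mathbb Z$, let $X_j=\mathbf 1_{j\in M(\lambda)}$.
- The vector $Y\in\{0,1\}^\Omega$ is obtained from $X_\Omega=(X_j)_{j\in\Omega}$ by two independent rounds of $\varepsilon$-noise. Thus each coordinate is flipped independently with probability $\varepsilon'=2\varepsilon(1-\varepsilon)$.

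**Proposition 5.** *Let $i\in\Omega$ and $J=\{j\in\Omega:j<i\}$. For every family of functions $h_\nu:\{0,1\}^J\to[-1,1]$,*
$$\Big|\mathbb E\Big[h_\nu(Y_J)\Big(X_i-\frac1K\sum_{k=1}^KX_{i+k}\Big)\Big]\Big|\ \ll\ \sqrt{\frac KN}+\frac{\sqrt L}{\varepsilon^{3/2}K}\ \ll\ \varepsilon\sqrt{\log n}.$$

*Proof.* The second inequality follows from the choice of parameters. Throughout the proof, $k$ runs over $1,\dots,K$.

**Step 1: a commutator identity.** Let $\Pi_\nu$ be the orthogonal projection onto the span of all $v_\mu$, of any degree, whose parts larger than $K$ form $\nu$. By (3), $\Pi_\nu$ commutes with $\alpha_k$ on $\bigoplus_m\Lambda_m$.

Let $W$ act as $w(m)$ on $\Lambda_m$, and as zero on the orthogonal complement of these spaces. For a family of operators $A=(A_\nu)$, put
$$\langle A\rangle=\frac1Z\sum_\nu\operatorname{Tr}(\Pi_\nu WA_\nu).$$
The operator $W$ has finite rank, so these are finite sums. If each $A_\nu$ is diagonal, then $\langle A\rangle=\mathbb E\,A_\nu(M(\lambda))$.

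Let $F_\nu=T^2h_\nu$, viewed as a diagonal operator that depends only on the sites in $J$. Then $\|F_\nu\|\le1$, and the expectation to be estimated equals
$$\frac1K\sum_k\langle F(x_i-x_{i+k})\rangle.$$
Put $B_k=a_{i+k}^*a_i$. This operator commutes with every function of the sites in $J$. The anticommutation relations give $[\alpha_k,B_k]=x_i-x_{i+k}$. Our expectation is therefore $\mathcal E_1-\mathcal E_2$, where
$$\mathcal E_1=\frac1K\sum_k\big\langle[\alpha_k,FB_k]\big\rangle,\qquad 
\mathcal E_2=\frac1K\sum_k\big\langle[\alpha_k,F]B_k\big\rangle .$$

**Step 2: the bound $\mathcal E_1\ll\sqrt{K/N}$.** The operator $F_\nu B_k$ maps $\Lambda_m$ to $\Lambda_{m+k}$. Cyclicity of the trace and $[\alpha_k,\Pi_\nu]=0$ give
$$\operatorname{Tr}_{\Lambda_{m+k}}(\Pi_\nu F_\nu B_k\alpha_k)=\operatorname{Tr}_{\Lambda_m}(\Pi_\nu\alpha_kF_\nu B_k).$$
Since $F_\nu$ commutes with $B_k$, it follows that
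$$\mathcal E_1=\frac1Z\sum_m\sum_\nu\operatorname{Tr}_{\Lambda_m}(\Pi_\nu\Theta_mF_\nu),\qquad
\Theta_m=\sum_k\frac{w(m)-w(m+k)}K\,\alpha_kB_k\Big|_{\Lambda_m}.$$
Only $m$ near $n$ contribute. Each coefficient in $\Theta_m$ has absolute value at most $1/N$.

Let $e_M$ be a basis vector of $\Lambda_m$. By (4), $\alpha_kB_ke_M$ is a signed sum of $O(N)$ distinct basis vectors. Each arises by moving a bead from $i$ to $i+k$, and then moving a bead from some $l+k$ to $l$.

If $l=i$, the result is $e_M$. Otherwise it is $\pm e_{M'}$ with $M'\setminus M=\{i+k,l\}$. A given $M'\ne M$ therefore arises from at most two values of $k$. Hence
$$\|\Theta_me_M\|^2\ll\frac{K^2}{N^2}+\frac{KN}{N^2}\ll\frac KN .$$
The Hilbert–Schmidt norm thus satisfies $\|\Theta_m\|_{\rm HS}^2\ll p(m)K/N$. Computing the trace in the basis $v_\mu$ gives
$$\Big|\sum_\nu\operatorname{Tr}_{\Lambda_m}(\Pi_\nu\Theta_mF_\nu)\Big|
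\le\sum_{\mu\vdash m}\|\Theta_m^*v_\mu\|\le\sqrt{p(m)}\,\|\Theta_m\|_{\rm HS}\ll p(m)\sqrt{K/N}.$$
Summing over $m$ near $n$ and dividing by $Z$ proves the bound.

**Step 3: reduction of $\mathcal E_2$ to cubic operators.** Set $\nabla_jF=0$ for $j\notin J$. We claim that
$$[a_l^*a_{l+k},F]=(\nabla_{l+k}F)\,a_l^*a_{l+k}-a_l^*a_{l+k}\,(\nabla_lF).$$
Indeed, suppose that $a_l^*a_{l+k}e_M=\pm e_{M'}$. Then $M\cup\{l\}=M'\cup\{l+k\}$, so
$$F(M)-F(M')=\nabla_{l+k}F(M')-\nabla_lF(M),$$
which is the claim. Summing over $l$ and $k$ gives
$$\mathcal E_2=\Big\langle\sum_{j\in J}(\nabla_jF)\,V_j^-a_i\Big\rangle-\Big\langle\sum_{j\in J}V_j^+a_i\,(\nabla_jF)\Big\rangle,\tag{5}$$
where
$$V_j^-=\frac1K\sum_ka_{j-k}^*a_ja_{i+k}^*,\qquad V_j^+=\frac1K\sum_ka_j^*a_{j+k}a_{i+k}^* .$$

We use one round of noise to replace the operators $\nabla_jF$ by scalars. For $y\in\{0,1\}^J$, define the positive invertible diagonal operator
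$$G_y=\prod_{j\in J}\big(\sqrt{1-\varepsilon}\,\mathbf 1_{x_j=y_j}+\sqrt\varepsilon\,\mathbf 1_{x_j\ne y_j}\big).$$
Then
$$\sum_yG_y^2=1,\qquad \nabla_jF_\nu=\sum_y(\nabla_jTh_\nu)(y)\,G_y^2 .$$
Conjugation by $G_y$ or $G_y^{-1}$ multiplies each $a_s$ and each $a_s^*$ by a positive scalar at most $\varepsilon^{-1/2}$. That scalar is $1$ when $s\notin J$, and in particular when $s\ge i$.

Put $\rho_{\nu,y}=Z^{-1}G_y\Pi_\nu WG_y$. These operators are positive semidefinite, and
$$\sum_{\nu,y}\operatorname{Tr}\rho_{\nu,y}=1,\qquad\sum_\nu\rho_{\nu,y}=Z^{-1}G_y^2W\ \text{ is diagonal.}\tag{6}$$
For any bounded operator $V$,
$$Z^{-1}\operatorname{Tr}(\Pi_\nu WG_y^2V)=\operatorname{Tr}(\rho_{\nu,y}G_yVG_y^{-1}),\qquad
Z^{-1}\operatorname{Tr}(\Pi_\nu WVG_y^2)=\operatorname{Tr}(\rho_{\nu,y}G_y^{-1}VG_y).$$
Consequently, each of the two terms in (5) has, up to sign, the form $\sum_{\nu,y}\operatorname{Tr}(\rho_{\nu,y}Q_{\nu,y}a_i)$ with
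$$Q_{\nu,y}=\frac1K\sum_{j\in J}\sum_kb_j\,c_{j+\sigma k}\;\xi_j\,\xi_{j+\sigma k}^*\,a_{i+k}^* .$$
Here $(\sigma,\xi)=(-1,a)$ for the first term, and $(\sigma,\xi)=(+1,a^*)$ for the second.

The scalar $c_s$ is the conjugation factor of $\xi_s^*$. It depends on $y$ but **not on $\nu$**. The scalar $b_j$ is $(\nabla_jTh_\nu)(y)$ times the conjugation factor of $\xi_j$. Using Lemma 2, we get
$$\|b\|_2^2\le\varepsilon^{-2},\qquad c_s^2\le\varepsilon^{-1}.\tag{7}$$
Only sites with $|s|\le2L$ occur, and we put $c_s=0$ at all other sites.

By Cauchy–Schwarz, (6) and $\|a_i\|\le1$,
$$\Big|\sum_{\nu,y}\operatorname{Tr}(\rho_{\nu,y}Q_{\nu,y}a_i)\Big|^2\le\sum_{\nu,y}\operatorname{Tr}\big(\rho_{\nu,y}\Phi(Q_{\nu,y})\big).$$
It remains to prove that
$$\sum_{\nu,y}\operatorname{Tr}\big(\rho_{\nu,y}\Phi(Q_{\nu,y})\big)\ll\frac L{\varepsilon^3K^2}.\tag{8}$$

**Step 4: proof of (8).** The sites $j$, $j+\sigma k$ and $i+k$ are distinct, because $j<i$ and $k\ge1$. So Lemma 3 applies to $Q=Q_{\nu,y}$. Its three families are
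$$Q^1_j=b_jC_j,\qquad\text{where}\quad C_j=\frac1K\sum_kc_{j+\sigma k}\,\xi^*_{j+\sigma k}a^*_{i+k},$$
$$Q^2_s=\frac{c_s}K\sum_{j+\sigma k=s}b_j\,\xi_ja_{i+k}^*,\qquad 
Q^3_{i+k}=\frac1K\sum_{s-j=\sigma k}b_jc_s\,\xi_j\xi_s^* .$$
After reindexing, the last two sums are convolutions as in Lemma 4. That lemma and (7) give
$$\sum_s\Phi(Q_s^2)\le\frac2{\varepsilon^3K},\qquad\sum_k\Phi(Q^3_{i+k})\le\frac{2(4L+1)}{\varepsilon^3K^2}.\tag{9}$$

For the first family we use a moment estimate. We claim that, for every configuration $M$, every $j\in J$ and every integer $r\ge1$,
$$\langle e_M,\Phi(C_j)^re_M\rangle\le\Big(\frac{2r}{\varepsilon K}\Big)^r.\tag{10}$$
Consider the graph with the $K$ edges $\{j+\sigma k,\,i+k\}$. It is a forest. For $\sigma=-1$ the edges are disjoint, and for $\sigma=1$ they are distinct edges of the same length $i-j$ in $\mathbb Z$.

Expand $\Phi(C_j)^r$ into $2^r$ words of length $2r$ in $C_j$ and $C_j^*$. Expand each word into monomials, indexed by sequences of $2r$ edges. A monomial has a nonzero diagonal entry only if it touches every site an even number of times. In a forest, this forces every edge to be used an even number of times. There are at most $(2r-1)!!\,K^r\le(rK)^r$ such sequences. Each contributes at most $(\varepsilon K^2)^{-r}$ in absolute value, which proves (10).

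Let $t_{\nu,y}=\operatorname{Tr}\rho_{\nu,y}$ and $\hat\rho_{\nu,y}=\rho_{\nu,y}/t_{\nu,y}$, omitting pairs with $t_{\nu,y}=0$. By (7) and two applications of Jensen's inequality,
$$\begin{aligned}
\sum_{\nu,y}\sum_j\operatorname{Tr}\big(\rho_{\nu,y}\Phi(Q^1_j)\big)
&\le\varepsilon^{-2}\sum_{\nu,y}t_{\nu,y}\max_{j\in J}\operatorname{Tr}\big(\hat\rho_{\nu,y}\Phi(C_j)\big)\\
&\le\varepsilon^{-2}\Big(\sum_{j\in J}\sum_{\nu,y}\operatorname{Tr}\big(\rho_{\nu,y}\Phi(C_j)^r\big)\Big)^{1/r}.
\end{aligned}$$
The operator $C_j$ does not depend on $\nu$. By (6), the sum over $\nu$ and $y$ in the last line is therefore an average of diagonal entries, each bounded by (10). Take $r=\lceil\log n\rceil$, so that $|J|^{1/r}\ll1$. The last expression is then
$$\ll\frac{\log n}{\varepsilon^3K}\ll\frac L{\varepsilon^3K^2}.$$
Together with (9) and Lemma 3, this proves (8) and the proposition. ∎

## 5. Proof of Theorem B

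### 5.1 The bound on average

Keep the random variables of Section 4. Write $I(\,\cdot\,;\cdot\,)$ for mutual information and $H_2$ for the binary entropy function.

Fix $i\in\Omega$, with $J$ as in Proposition 5. Apply that proposition with
$$h_\nu(y)=\operatorname{sign}\big(\mathbb E[X_i\mid\nu,Y_J=y]-f_i\big).$$
Together with Lemma 1(2), it gives
$$\mathbb E\,\big|\mathbb E[X_i\mid\nu,Y_J]-f_i\big|\ll\varepsilon\sqrt{\log n}.$$
Put
$$\pi_i=\mathbb P(Y_i=1\mid\nu,Y_J)=\varepsilon'+(1-2\varepsilon')\,\mathbb E[X_i\mid\nu,Y_J].$$
Then $\mathbb E|\pi_i-\mathbb E\pi_i|\ll\varepsilon\sqrt{\log n}$. Also $\pi_i$ lies in $[\varepsilon,1-\varepsilon]$, where $H_2$ has Lipschitz constant $O(\log n)$. Hence
$$H(Y_i)-H(Y_i\mid\nu,Y_J)=H_2(\mathbb E\pi_i)-\mathbb E H_2(\pi_i)\ll\varepsilon(\log n)^{3/2}.$$
Sum over $i\in\Omega$. Subadditivity for $H(Y)$ and the chain rule for $H(Y\mid\nu)$ give
$$I(Y;\nu)\ll L\varepsilon(\log n)^{3/2}\ll n^{4/9}(\log n)^{5/2}.$$

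We now restore the discarded information. The chain rule gives
$$I(\lambda;\mu)\le I(Y;\nu)+H(\mu\mid\nu)+H(X_\Omega\mid Y)+H(\lambda\mid X_\Omega).$$
The last three terms are bounded as follows.

- Given $\nu$, the partition $\mu$ is determined by $K$ multiplicities, each at most $2n$. So $H(\mu\mid\nu)\le K\log(2n+1)$.
- Given $Y$, the vector $X_\Omega$ is determined by the flips. So $H(X_\Omega\mid Y)\le|\Omega|H_2(\varepsilon')\ll L\varepsilon\log n$.
- On the event in Lemma 1(1), the vector $X_\Omega$ determines $\lambda$. There are $e^{O(N)}$ possible values of $\lambda$ in all. So $H(\lambda\mid X_\Omega)\le\log2+O(N/n)$.

Thus $I(\lambda;\mu)\ll n^{4/9}(\log n)^{5/2}$.

The common size of $\lambda$ and $\mu$ is a function of either one. Conditionally on that size being $m$, their mutual information is $D_m$. Hence
$$I(\lambda;\mu)=H(|\mu|)+\sum_m\frac{w(m)p(m)}ZD_m .$$
All terms are nonnegative, and $w(m)p(m)/Z\gg1/N$ when $|m-n|\le N$. We conclude that
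$$\frac1N\sum_{|m-n|\le N}D_m\ll n^{4/9}(\log n)^{5/2}.\tag{11}$$

### 5.2 Passing to a single degree

**Lemma 6.** *If $N/2\le k\le N$ and $\mu\vdash n-k$, then $\Delta(\mu\cup k)\le\Delta(\mu)+O(\sqrt N\log n)$.*

*Proof.* Let $\varphi$ be a real function on the partitions of $n-k$ and of $n$ that is $1$-Lipschitz for $d$. View it as a diagonal operator. By (3),
$$\sum_\kappa\varphi(\kappa)P_{\mu\cup k}(\kappa)-\sum_\lambda\varphi(\lambda)P_\mu(\lambda)
=\frac{\langle v_{\mu\cup k},[\varphi,\alpha_k^*]v_\mu\rangle}{\sqrt{k(m_k(\mu)+1)}} .$$
In the Schur bases, the matrix of $[\varphi,\alpha_k^*]:\Lambda_{n-k}\to\Lambda_n$ has entries of absolute value at most $2$. By (4), it has $O(N)$ nonzero entries in each row and each column. Its operator norm is therefore $O(N)$, and the displayed difference is $O(\sqrt N)$.

By Kantorovich duality, there is a coupling of $\lambda\sim P_\mu$ and $\kappa\sim P_{\mu\cup k}$ with $\mathbb E\,d(\lambda,\kappa)\ll\sqrt N$. The set $M(\lambda)\triangle M(\kappa)$ lies in $[-n,n-1]$. Encode it by listing its elements, followed by an end marker. This prefix code gives
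$$H(\lambda\mid\kappa)\le\big(\mathbb E\,d(\lambda,\kappa)+1\big)\log(2n+1)\ll\sqrt N\log n .$$
So $H(P_\mu)\le H(P_{\mu\cup k})+O(\sqrt N\log n)$. Since $p(n-k)\asymp p(n)$, the lemma follows. ∎

Let $g(\mu)$ be the number of distinct part sizes of $\mu$ in $[N/2,N]$. By Lemma 6 and (11),
$$\begin{aligned}
\sum_{\mu\vdash n}g(\mu)\Delta(\mu)&=\sum_{N/2\le k\le N}\ \sum_{\mu\vdash n-k}\Delta(\mu\cup k)\\
&\le p(n)\sum_{N/2\le k\le N}\big(D_{n-k}+O(\sqrt N\log n)\big)\\
&\ll Np(n)\,n^{4/9}(\log n)^{5/2}.
\end{aligned}$$
The partitions with $g(\mu)\ge N/10$ therefore contribute $O(n^{4/9}(\log n)^{5/2})$ to $D_n$. By Lemma 1(3), the others contribute $O(e^{-cN}\log p(n))$. This proves Theorem B. ∎

## 6. Proofs of Theorems A and C

For $\lambda,\mu\vdash n$, put $R(\lambda,\mu)=p(n)P_\mu(\lambda)$. In this section, $\mathbb E$ refers to the probability measure $R(\lambda,\mu)/p(n)^2$ on the nonzero entries. By definition, $\mathbb E\log R=D_n$.

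**Proof of Theorem A.** The number of nonzero entries is $p(n)^2\,\mathbb E[R^{-1}]$. By Jensen's inequality, this is at least $p(n)^2e^{-D_n}$. Apply Theorem B. ∎

**Proof of Theorem C.**

*Part 1.* Since $x\log(1/x)\le1/e$, we have $\mathbb E|\log R|\le D_n+1$. By Markov's inequality,
$$\sum_\lambda P_\mu(\lambda)\,|\log R(\lambda,\mu)|\le\eta/2$$
for all but a proportion $2(D_n+1)/\eta=o(1)$ of the columns.

In such a column, the entries with $|\log R|\le\eta$ carry at least half of the mass of $P_\mu$. Each carries mass at most $e^\eta/p(n)$, so there are at least $\frac12p(n)e^{-\eta}$ of them. The same argument applies to rows, because $\sum_\mu P_\mu(\lambda)=1$.

*Part 2.* By Lemma 1(3), almost every $\mu$ satisfies $z_\mu\ge(N/2)^{N/10}$. In such a column, the entries from part 1 satisfy
$$\log|\chi^\lambda(\mu)|\ge\tfrac12\big(\log z_\mu-\log p(n)-\eta\big)\ge\tfrac1{40}N\log n-O(N).$$

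*Part 3.* We use a standard consequence of McDiarmid's inequality. If two subsets of $\{0,1\}^\Omega$ are at Hamming distance at least $t$, then under any product measure the product of their probabilities is at most $\exp(-t^2/|\Omega|)$.

Fix a column as in part 1, and let $\mathcal A$ be the set of partitions indexing its nonzero entries. Put $t=3\sqrt{\eta|\Omega|}$. Let $\mathcal B$ be the set of partitions of $n$ at distance more than $t+2\eta$ from $\mathcal A$.

Suppose that $|\mathcal B|\ge p(n)/n$. By (1), both $\mathcal A$ and $\mathcal B$ then have $\mathbf P_F$-measure at least $e^{-2\eta}$. Under $\mathbf P_F$, the sites outside $\Omega$ differ from the vacuum independently, and the expected number that do so is less than $1$. The probability that more than $\eta$ of them do so is therefore at most $1/\lceil\eta\rceil!\le e^{-3\eta}$.

Remove those configurations from $\mathcal A$ and $\mathcal B$, and project what remains to $\{0,1\}^\Omega$. We obtain two sets of measure at least $e^{-3\eta}$ at distance at least $t$. This gives $e^{-6\eta}\le e^{-9\eta}$, a contradiction. Hence $|\mathcal B|<p(n)/n$. Finally, $t+2\eta\ll n^{17/36}(\log n)^2$.

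*Part 4.* The number of even classes minus the number of odd classes equals the number of self-conjugate partitions of $n$. This is at most the number of partitions into distinct parts, which is $p(n)^{1/\sqrt2+o(1)}$. Part 1 therefore applies to $(\frac12+o(1))p(n)$ columns of each parity.

In an odd column, transposing $\lambda$ changes the sign of the entry. This proves the claim about signs. The characters labelled by partitions that are not self-conjugate restrict irreducibly to $A_n$, and this restriction is two-to-one. The even columns therefore give $p(n)^{2-o(1)}$ nonzero entries in the table of $A_n$, which has $O(p(n)^2)$ entries in all. ∎
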